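\documentclass[amssymb,amsmath,preprint,tightenlines,aps]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Connectivity and electronic structure of C and B cages: a level-by-level correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leys, Amovilli and March matched each fullerene $C_N$ with a triangulated boron cage $B_n$, $n=N/2+2$, and remarked on a resemblance between the level spectra of $C_{60}$ and $B_{32}$. It is proved here that, in H\"uckel theory, their correspondence extends from the atoms to the energy levels. For every fullerene and every $0\le x<3$, the number of carbon eigenvalues below $-x$ and the number of boron eigenvalues $\mu$ above $x^2-3$ differ by at most an absolute constant. The bonding carbon levels obey the same law once signs are inserted in the boron matrix.

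With no signs inserted, the whole carbon spectrum is shown to be given by $\pm\sqrt{\mu+3}$, with an error whose \emph{sum over all levels} is bounded independently of size and isomer. This order of error is optimal. An approximate pairing theorem for all fullerenes follows.

The proofs cover cages with arbitrary defects on any closed orientable surface. Quantum networks, capped nanotubes and $BN$ cages are treated as applications.
\end{abstract}

\maketitle

\section{Background and outline}

Placing a boron atom in each face of a fullerene $C_N$ produces a triangulated cage $B_n$ with $n=N/2+2$. This is the correspondence of Leys, Amovilli and March \cite{LAM}. They compared the Hartree-Fock levels of $C_{60}$ and $B_{32}$, but derived no relation between the spectra of the two cages.

For the infinite sheets such a relation is classical. Graphene consists of two triangular sublattices, so its H\"uckel eigenvalues $\lambda$ and those of the triangular lattice, $\mu$, satisfy
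\begin{equation}
\lambda^2=\mu+3. \label{sheet}
\end{equation}
Bille et al.\ have studied the resulting densities of states for sheets \cite{Bille} and for infinite tubes \cite{tubes}. The sublattice argument fails for a fullerene, which has odd rings and whose boron partner is not a subset of its atoms.

For finite cages, Liu, Xiang and Zou \cite{LXZ} recently proved that the density of states of a uniformly random fullerene tends to that of graphene, with an expected error $O(1/N)$ in each fixed moment. Buchstaber \cite{Buch} sharpened the underlying local estimate. He also showed that each fixed relation between the turn operators of graphene holds on all fullerenes up to a matrix of bounded rank, a fact which is our starting point too. Such convergence fixes the number of levels in an energy interval to within $o(N)$. Exact spectra are known for cages made of triangles and hexagons, where DeVos et al.\ \cite{DeVos} proved Fowler's conjecture that all but four eigenvalues come in pairs $\pm\lambda$. Those cages are quotients of a flat torus, whereas fullerenes are not.

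Here we prove Eq.~(\ref{sheet}) for every fullerene with an error of order one in the level count. Section II states the result. Section III obtains its pointwise part from a comparison theorem involving both propagating and evanescent Bloch states. Section IV completes the treatment of the bonding levels, and Section V deals with networks, nanotubes and heteronuclear cages. Section VI is a summary. The comparison theorem is proved in the Appendices.

\section{A correspondence between the level spectra of B and C cages}

\subsection{Cages, defects and counting functions}

By a boron cage we mean a simplicial triangulation, with $n$ vertices, of a closed connected oriented surface. Its carbon partner is the dual trivalent graph, with $N$ vertices. A \emph{defect} is a boron atom $u$ whose coordination number $d_u$ differs from $6$. We put
\[
r=1+\sum_{\text{defects }u}d_u ,
\]
so that $r=61$ for every fullerene. Since $\sum_u d_u=3N$, we have
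\begin{equation}
n=N/2+O(r). \label{euler}
\end{equation}

Let $A$ and $B$ be the adjacency matrices of the carbon and boron cages, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ and $\mu_1\ge\dots\ge\mu_n$. Positive eigenvalues are bonding.

We also need a signed boron matrix $\tilde B$, indexed by the six-fold atoms. Label the six bonds $uv$ around each such atom $u$ alternately by $\epsilon_{uv}=\pm1$. Set $\tilde B_{uv}=-\epsilon_{uv}\epsilon_{vu}$ for neighbours, and $\tilde B_{uv}=0$ otherwise. Changing the labelling at $u$ reverses one row and one column, and so leaves the spectrum unchanged. The product of the signs is $+1$ around a triangle and $-1$ around an isolated five-fold atom. Thus $\tilde B$ describes the boron cage with half a flux quantum through each such defect.

For $0\le x<3$ define
\[
\cN_+(x)=\#\{i:\lambda_i>x\},\quad \cN_-(x)=\#\{i:\lambda_i<-x\},\quad
\cN_B(x)=\#\{j:\mu_j+3>x^2\},
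\]
and define $\tilde\cN_B$ from $\tilde B$ in the same way as $\cN_B$ from $B$.

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ such that every boron cage and its carbon partner satisfy the following.

(a) $|\cN_-(x)-\cN_B(x)|\le Cr$ for all $0\le x<3$.

(b) $|\cN_+(x)-\tilde\cN_B(x)|\le Cr$ for all $0\le x<3$.

(c) For each $k\ge0$, the set of $x\in(0,3)$ with $|\cN_+(x)-\cN_B(x)|>kr$ has total length at most $Ce^{-c\sqrt k}$.
\end{theorem}

The proof occupies Sections III and IV. The values of $C$ and $c$ may change from line to line.

\subsection{Fullerenes}

For a fullerene all $\mu_j$ lie in $[-3,6]$. Indeed $d_u\le6$, and $2B+\operatorname{diag}(d_u)$ is positive semidefinite, being the product of the atom-triangle incidence matrix with its transpose. By Euler's theorem there are $2n=N+4$ numbers $\pm\sqrt{\mu_j+3}$.

\begin{corollary}\label{cor}
For any fullerene, let $a_1\ge\dots\ge a_{2n}$ be its eigenvalues together with four zeros, and let $a'_1\ge\dots\ge a'_{2n}$ be the numbers $\pm\sqrt{\mu_j+3}$. Then, with $C$ an absolute constant,
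\begin{equation}
2\le\sum_{i=1}^{2n}|a_i-a_i'|\le C,\qquad \sum_{i=1}^N|\lambda_i+\lambda_{N+1-i}|\le C . \label{l1}
\end{equation}
\end{corollary}

\noindent\emph{Proof.} For two ordered lists of equal length, the sum of the absolute differences equals the integral of the absolute difference of their counting functions. The two sums are therefore
\[
\int_0^3\big(|\cN_+-\cN_B|+|\cN_--\cN_B|\big)\,dx\qquad\text{and}\qquad 2\int_0^3|\cN_+-\cN_-|\,dx ,
\]
and both are bounded by (a) and (c). For the lower bound, $\operatorname{tr}B=0$ and $\operatorname{tr}A^2=3N$ give $\sum_i(a_i'^2-a_i^2)=6n-3N=12$, while $|a_i+a_i'|\le6$. $\square$

The mean error per level is thus of exact order $1/N$, which is the order of the level spacing. The second bound in (\ref{l1}) is an approximate Coulson-Rushbrooke pairing theorem for these non-alternant molecules.

\subsection{Comparison with a smooth density of states}

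This accuracy cannot be reached by comparing each cage with the infinite sheet. To see this, divide each face of an icosahedron into $m^2$ triangles, with $m$ even, so that $N=20m^2$. An equatorial belt of ten faces contains $m-1$ disjoint rings of $5m$ six-fold atoms. An atom next to a ring touches exactly two consecutive atoms of it. Alternating amplitudes $\pm1$ on one ring therefore give an eigenvector with $\mu=-2$.

Hence $\cN_B$ jumps by at least $m-1$ at $x=1$, and every continuous approximation to it has an error of order at least $\sqrt N$. Theorem \ref{main} says that the carbon cage reproduces the shell structure of its boron partner, including such jumps.

\section{Level counting from propagating and evanescent Bloch states}

\subsection{Directed bonds}

Both cages can be described on the space spanned by the $3N$ directed boron bonds. Let $b$ reverse a bond, and let $g$ turn it to the next bond anticlockwise about its initial atom. The cycles of $g$ are the boron atoms. The cycles of $h=gb$ are the triangles, that is, the carbon atoms. These permutation matrices satisfy
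\[
b^2=h^3=1,\qquad \operatorname{rank}(g^6-1)\le r .
\]
Write $M\approx M'$ if $M-M'$ has rank $O(r)$. Implied constants never depend on the cage or on $x$. This relation is compatible with sums, products and transposes.

The group $\Gamma=\langle g,b\mid g^6=b^2=(gb)^3=1\rangle$ is the plane group $p6$. With $\zeta=e^{i\pi/3}$, it acts faithfully on $\mathbb C$ by $g:z\mapsto\zeta z$ and $b:z\mapsto1-z$. Its translations $t_u$, with $u\in\Lambda=\mathbb Z[\zeta]$, obey
\[
g\,t_u\,g^{-1}=t_{\zeta u},\qquad b=t_1g^3 .
\]
Let $\mathcal A=\mathbb R[\Gamma][x]$ be the group algebra with a central variable $x$ adjoined. Its involution is given by $\gamma^*=\gamma^{-1}$ and $x^*=x$. On writing group elements as fixed words in $g,b$ and giving $x$ a value in $(0,3)$, every identity in $\mathcal A$ holds on the cages up to $\approx$.

The signature $\sig M$ of a Hermitian matrix is the number of its positive eigenvalues less the number of its negative ones. We use two consequences of interlacing and Sylvester's law:
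\begin{equation}
|\sig M-\sig M'|\le2\operatorname{rank}(M-M'),\qquad
|\sig V^TMV-\sig M|\le\operatorname{codim}\operatorname{range}V. \label{syl}
\end{equation}
Each self-adjoint $y\in\mathcal A$ has a symmetric representative on the cage. Its \emph{cage signature} $\sig y$ is therefore defined up to $O(r)$.

\subsection{The two H\"uckel problems}

The structure factor $S=\sum_{j=0}^5t_{\zeta^j}$ is central in $\mathcal A$. Put $D=S+3-x^2$, and introduce the projectors
\[
P_B=\frac16\sum_{j=0}^5g^j,\quad \tilde P_B=\frac16\sum_{j=0}^5(-g)^j,\quad
P_C=\frac{1+h+h^2}3,\quad P_E=\frac{1+b}2,\quad P_O=\frac{1+g^3}2 .
\]

In the basis of normalized indicator functions of the $h$-cycles, $3P_CbP_C$ is exactly $A$. Thus
\[
H_\pm=P_C(3b\pm x)P_C
\]
represents $A\pm x$.

We represent $P_B$ by the projector onto the functions constant on $g$-cycles. Between their normalized indicators, $6b$ has entries $6B_{uv}/\sqrt{d_ud_v}$, and this matrix is $\approx B$. Since $6P_BbP_B=SP_B$ in $\mathcal A$, the element $DP_B$ represents $B+3-x^2$.

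Similarly $6\tilde P_Bb\tilde P_B=-S\tilde P_B$. Between the normalized alternating functions on the $g$-cycles of length six, $6b$ has matrix $-\tilde B$. So $D\tilde P_B$ represents $\tilde B+3-x^2$.

Finally, the number of directed bonds leaving defects is even, because $3N$ is even. We may therefore represent $g^3$ in $P_O$ by a fixed-point-free involution which agrees with $g^3$ away from the defects. Then $P_O$ and $P_E$ are orthogonal projectors of the same rank $3N/2$.

Represent $S$ by a sum of three permutation matrices and their transposes, and let $S_O,S_E$ be its compressions to these two ranges. Both have norm at most $6$. Let $\cN_O(x)$ and $\cN_E(x)$ count their eigenvalues above $x^2-3$.

For all but finitely many $x$, this gives the column headed `cage' in Table \ref{tab}.

\subsection{Bloch states and the comparison theorem}

A homomorphism $p:\Lambda\to\mathbb C\setminus\{0\}$ defines a representation $V_p$ of $\Gamma$, with basis $v_j$ ($j$ modulo $6$), by
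\[
gv_j=v_{j+1},\qquad t_uv_j=p(\zeta^{-j}u)\,v_j .
\]
In the following two cases $V_p$ carries an invariant Hermitian form:
\begin{equation}
\langle v_i,v_j\rangle=\delta_{i,j}\quad(|p|=1),\qquad
\langle v_i,v_j\rangle=\delta_{i,j+3}\quad(p\text{ real}). \label{forms}
\end{equation}
The first case is that of a real wave vector. The second is that of an imaginary wave vector, and there the form is indefinite. If $p$ belongs to both cases, both forms are considered. For self-adjoint $y$, let $[y]$ be the signature of $\langle\cdot,y\,\cdot\rangle$ on $V_p$.

\begin{theorem}\label{comp}
Fix self-adjoint $y_1,\dots,y_m\in\mathcal A$ and integers $k_1,\dots,k_m$. Suppose that $\sum_ik_i[y_i]=0$ for all $0<x<3$ and for all the forms (\ref{forms}). Then $\sum_ik_i\sig y_i=O(r)$, uniformly over all cages and all $0<x<3$.
\end{theorem}

The proof is given in Appendices A and B.

\subsection{Calculation of the signatures}

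Put $q_j=p(-\zeta^{-j})$. Then
\[
bv_j=q_jv_{j+3},\qquad hv_j=q_jv_{j+4},\qquad q_jq_{j+3}=q_0q_2q_4=1,\qquad S=\sum_jq_j .
\]
Let $s\in\{-1,0,1\}$ be the sign of the scalar $D$. For real $p$ there are two possibilities. In the \emph{positive} case $q_0,q_2,q_4>0$, so that $S\ge6$ and $s=1$. In the \emph{mixed} case exactly two of them are negative.

The range of $P_B$ is spanned by $\eta=\sum_jv_j$, and $\langle\eta,\eta\rangle=6$ for both forms. The range of $\tilde P_B$ is spanned by $\sum_j(-1)^jv_j$, whose square is $6$ for the first form and $-6$ for the second.

For $j=0,2,4$, the vectors $v_j+v_{j+3}$ are an orthogonal basis of the range of $P_O$, with squares $2$. The vectors $v_j+q_jv_{j+3}$ do the same for $P_E$, with squares $2$ for the first form and $2q_j$ for the second.

The range of $P_C$ has the basis
\[
w=v_0+q_0v_4+q_0q_4v_2,\qquad w'=v_3+q_0^{-1}v_1+(q_0q_4)^{-1}v_5,
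\]
for which
\[
bw=q_0v_3+q_0q_4v_1+v_5,\qquad bw'=q_0^{-1}v_0+(q_0q_4)^{-1}v_4+v_2 .
\]
Let $\sigma=q_0+q_0q_4+q_0^2q_4$, and let $\sigma'$ be the sum of the reciprocals of these three terms. Multiplying out gives $\sigma\sigma'=S+3$. In the basis $w,w'$ the form of $H_\pm$ is
\begin{equation}
3\begin{pmatrix}\pm x&\bar\sigma\\ \sigma&\pm x\end{pmatrix}\quad(|p|=1),\qquad
3\begin{pmatrix}\sigma&\pm x\\ \pm x&\sigma'\end{pmatrix}\quad(p\text{ real}), \label{two}
\end{equation}
and the coefficient of $\pm x$ is the form of $P_C$.

The first matrix has eigenvalues $3(\pm x+|\sigma|)$ and $3(\pm x-|\sigma|)$, and hence signature $\pm(1-s)$. The second has determinant $9D$, and is positive definite in the positive case.

In the mixed case the three terms of $\sigma$ have the signs of $q_0,q_2,q_4$, so exactly one is positive. For $\sigma>0$ this term must have strictly the largest modulus of the three, and for $\sigma'>0$ strictly the smallest. Thus $\sigma$ and $\sigma'$ cannot both be positive. If $D\ge0$, then $\sigma\sigma'>0$ and so both are negative. The signature is therefore $-1-s$ for each value of $s$. This completes Table \ref{tab}.

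\begin{table}[h]
\caption{Signatures on the cage, up to $O(r)$, and on the Bloch states.}\label{tab}
\begin{tabular}{c|c|ccc}
\hline
element & cage & $\ |p|=1\ $ & \ mixed\ & \ positive\ \\ \hline
$P_B$ & $n$ & $1$ & $1$ & $1$\\
$P_C$ & $N$ & $2$ & $0$ & $0$\\
$P_E$ & $3N/2$ & $3$ & $-1$ & $3$\\
$DP_B$ & $2\cN_B-n$ & $s$ & $s$ & $1$\\
$D\tilde P_B$ & $2\tilde\cN_B-n$ & $s$ & $-s$ & $-1$\\
$DP_O$ & $2\cN_O-3N/2$ & $3s$ & $3s$ & $3$\\
$DP_E$ & $2\cN_E-3N/2$ & $3s$ & $-s$ & $3$\\
$H_+$ & $N-2\cN_-$ & $1-s$ & $-1-s$ & $2$\\
$H_-$ & $2\cN_+-N$ & $s-1$ & $-1-s$ & $2$\\ \hline
\end{tabular}
\end{table}

\subsection{Proof of parts (a) and (b)}

Each of the last three columns of the table satisfies
\begin{gather*}
[H_+]+[DP_B]+[P_C]-[P_E]=0,\\
[H_-]-[D\tilde P_B]+2[P_C]-[P_E]=0,\\
2[H_-]-2[DP_B]+[DP_O]-[DP_E]+[P_B]+2[P_C]-[P_E]=0 .
\end{gather*}
Theorem \ref{comp} and Eq.~(\ref{euler}) turn these identities, in order, into
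\begin{gather}
\cN_--\cN_B=O(r),\qquad \cN_+-\tilde\cN_B=O(r),\label{ab}\\
\cN_+-\cN_B=\tfrac12(\cN_E-\cN_O)+O(r). \label{rest}
\end{gather}
All the counting functions are right-continuous, so these estimates extend to the finitely many excluded values of $x$ and to $x=0$. Eq.~(\ref{ab}) proves (a) and (b).

\section{The bonding levels and the unsigned boron cage}

By Eq.~(\ref{rest}) it remains to compare $S_O$ with $S_E$. We use an intertwining operator which degenerates only at the van Hove value $S=-2$.

\subsection{An intertwining operator}

Put $c_u=(t_u+t_{-u})/2$. For $P=P_O$ and for $P=P_E$ one has $Pt_uP=c_uP$. Using $b=t_1g^3$, it follows that
\[
2P_Ot_{-u}P_Et_vP_O=(c_{u-v}+c_{u+v-1})P_O,\qquad
2P_Et_uP_Ot_{-v}P_E=(c_{u-v}+c_{u+v-1})P_E .
\]
Since $\zeta-1=\zeta^2$, the elements $L=2P_EP_O$ and $M=2P_Et_\zeta P_O$ satisfy
\begin{equation}
\begin{aligned}
L^*M&=M^*L,&\qquad (S+2)P_O&=L^*(L+M),\\
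LM^*&=ML^*,& (S+2)P_E&=L(L+M)^* .
\end{aligned}\label{LM}
\end{equation}
On the cage, regard $L$ and $M$ as maps of norm at most $2$ from the range of $P_O$ to that of $P_E$. Complexify these spaces and set
\[
T=\frac{L+iM}4,\qquad \mathcal T=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},\qquad
\mathcal S=\begin{pmatrix}S_O+2&0\\0&S_E+2\end{pmatrix}.
\]
Then $\|\mathcal T\|\le1$. Because $S$ is central, $[\mathcal T,\mathcal S]\approx0$.

The first line of (\ref{LM}) holds exactly on a subspace of codimension $O(r)$. For $\phi,\psi$ in this subspace we have $16\|T\phi\|^2=\|L\phi\|^2+\|M\phi\|^2$, and so
\[
|\langle\psi,(S_O+2)\phi\rangle|\le\|L\psi\|\,\|(L+M)\phi\|\le23\,\|T\psi\|\,\|T\phi\| .
\]
The second line gives the same estimate for $S_E$ and $T^*$. Hence $|\langle\psi,\mathcal S\phi\rangle|\le23\|\mathcal T\psi\|\|\mathcal T\phi\|$ on a subspace $\mathcal K$ of codimension $O(r)$.

We may therefore define a Hermitian form $G$ on $|\mathcal T|\mathcal K$ by $G(|\mathcal T|\psi,|\mathcal T|\phi)=\langle\psi,\mathcal S\phi\rangle$. Extending it by zero on the orthogonal complement, we obtain
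\begin{equation}
\mathcal S\approx\mathcal S':=|\mathcal T|\,G\,|\mathcal T|,\qquad\|G\|\le23 . \label{fact}
\end{equation}

\subsection{Use of Newman's theorem}

Newman \cite{Newman} constructed, for each $k\ge5$, an odd real rational function $R_k$ such that
\[
\big|\,|y|-yR_k(y)\big|\le3e^{-\sqrt k}\qquad(-1\le y\le1).
\]
Its numerator and denominator have degree at most $k$, and its denominator has no real zero.

The ranges of $P_O$ and $P_E$ have equal dimension, so $T=U|T|$ with $U$ unitary. Let $\Theta$ be obtained from $\mathcal T$ on replacing $T$ by $U$. Then $\Theta|\mathcal T|=|\mathcal T|\Theta=\mathcal T$, and Newman's bound gives
\[
\big\|(\Theta-R_k(\mathcal T))\,|\mathcal T|\big\|\le3e^{-\sqrt k}.
\]
Now write
\[
[\Theta,\mathcal S]\approx[R_k(\mathcal T),\mathcal S']+[\Theta-R_k(\mathcal T),\mathcal S'] .
\]
The last term has norm at most $138e^{-\sqrt k}$ by (\ref{fact}). The term before it has rank $O(kr)$. This follows from $[\mathcal T,\mathcal S']\approx0$, the Leibniz rule and the identity $[Q^{-1},\mathcal S']=-Q^{-1}[Q,\mathcal S']Q^{-1}$.

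One block of $[\Theta,\mathcal S]$ is $US_O-S_EU$. So, for every $k\ge5$, the Hermitian matrix $W=US_OU^*-S_E$ lies within $138e^{-\sqrt k}$ in norm of a matrix of rank $O(kr)$. Since also $\|W\|\le12$, its singular values, in decreasing order, obey
\begin{equation}
s_j(W)\le Ce^{-c\sqrt{j/r}} . \label{sv}
\end{equation}

\subsection{Proof of part (c)}

We pass from singular values to level counts as in the theory of the spectral shift function (compare Ref.~\cite{HKNSV}). For an integer $j\ge r$, split $W=W'+W''$, where $W'$ retains the $j$ eigenvalues of largest modulus.

Adding $W'$ changes an eigenvalue counting function by at most $j$. Adding $W''$ changes it, in integrated absolute value, by at most $\sum_{i>j}s_i(W)$. This is Lidskii's theorem that the ordered eigenvalues move in total by no more than the trace norm of the perturbation. Hence the values of $x^2-3$ for which $|\cN_O-\cN_E|>2j$ form a set of length at most
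\[
\frac1j\sum_{i>j}s_i(W)\le Ce^{-c\sqrt{j/r}} .
\]
A set of length $\varepsilon$ in the variable $x^2$ has length at most $\sqrt\varepsilon$ in the variable $x>0$. Combined with Eq.~(\ref{rest}), this gives (c) for all $k$ above an absolute constant. Smaller $k$ are covered by increasing $C$. $\square$

\section{Quantum networks, nanotubes and heteronuclear cages}

\subsection{Free-electron networks and capped nanotubes}

In the network model used in Ref.~\cite{LAM}, electrons move freely along bonds of length $a$, with Kirchhoff conditions at the atoms. The levels $q^2/2$ with $0<qa<\pi$ occur when $\cos qa$ is an eigenvalue of the adjacency matrix normalized by the coordination numbers. For boron, six times this matrix is $\approx B$, so Theorem \ref{main} applies to it too. The correspondence (\ref{sheet}) becomes
\[
\cos q_Ba_B=\tfrac12\left(3\cos^2q_Ca_C-1\right).
\]

A nanotube closed by two fullerene caps has $r=61$. Our bounds for it are therefore independent of its length, radius and chirality, and of the choice of caps.

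\subsection{Boron nitride cages}

Suppose the trivalent cage is alternant, with site terms $+\Delta$ and $-\Delta$ on its two sublattices in units of the resonance integral. Its levels are $\pm(\Delta^2+\lambda_i^2)^{1/2}$ for $i\le N/2$, and $\cN_+=\cN_-$ exactly.

Part (a) then shows, for every $0\le x<3$, that there are $\cN_B(x)+O(r)$ levels above $(\Delta^2+x^2)^{1/2}$, and equally many below its negative. For a $BN$ cage made of six squares and any number of hexagons, $r=25$.

\section{Summary and future directions}

The relation $n=N/2+2$ has been extended to a relation between level spectra. The boron cage locates the antibonding levels of its carbon partner up to a bounded shift of index, and the signed boron cage does the same for the bonding levels. The unsigned cage gives the whole spectrum of a fullerene with a bounded total error.

These results concern the H\"uckel and network models. The constants have not been evaluated, so they give no numerical prediction for a molecule as small as $C_{60}$. Finding useful values for them is one natural next step.

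It also remains open whether $|\cN_+-\cN_B|$ is bounded at \emph{every} energy. Theorem \ref{comp} does not decide this, since $[H_-]-[DP_B]$ depends on $s$ in the mixed column of Table \ref{tab}.

\appendix

\section{Matrices which commute up to bounded rank}

Almost commuting Hermitian matrices are close to commuting ones in normalized rank \cite{EG}. That statement allows errors which grow with the dimension, so we argue directly with signatures. Two classical results are needed.

\emph{Pfister's local-global principle} \cite{Lam}. If a nondegenerate quadratic form over a field of characteristic zero has signature zero at every ordering of the field, then an orthogonal sum of some positive number of copies of it is hyperbolic. This includes fields with no ordering.

\emph{The Artin-Lang theorem} \cite{BCR}. Let a finitely generated $\mathbb R$-algebra be a domain, and fix an ordering of its field of fractions. For any finitely many nonzero elements of the algebra there is a homomorphism to $\mathbb R$ which preserves their signs.

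Let $R$ be a finitely generated commutative $\mathbb R$-algebra. A \emph{real point} is an $\mathbb R$-algebra homomorphism $\chi:R\to\mathbb R$. An \emph{approximate representation} $\rho$ assigns to each cage and each $x\in(0,3)$ a finite-dimensional Euclidean space, and to each $z\in R$ a symmetric operator $\rho(z)$ on that space. We require $\rho$ to be a unital algebra homomorphism up to $\approx$. The implied constants may depend on the elements of $R$ involved. The kernel of $\rho$ is the ideal $\{z:\rho(z)\approx0\}$.

\begin{lemma}\label{pf}
Let $H$ be a symmetric matrix over $R$ with $\sig\chi(H)=0$ at every real point $\chi$. Then $\sig\rho(H)=O(r)$ for every approximate representation $\rho$.
\end{lemma}

\noindent\emph{Proof.} We first show that any $f\in R$ splits $\rho$ into two parts. Let $\Pi$ be the orthogonal projector onto $\ker\rho(f)$. For $z\in R$,
\[
\rho(f)(1-\Pi)\rho(z)\Pi=[\rho(f),\rho(z)]\Pi\approx0 .
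\]
As $\rho(f)$ is injective on the range of $1-\Pi$, we get $(1-\Pi)\rho(z)\Pi\approx0$. The compressions $\rho_0$ and $\rho_1$ to the ranges of $\Pi$ and $1-\Pi$ are therefore approximate representations, and their kernels contain that of $\rho$. Moreover $\rho_0(f)=0$, the operator $\rho_1(f)$ is invertible, and
\[
\sig\rho(H)=\sig\rho_0(H)+\sig\rho_1(H)+O(r).
\]

Suppose the lemma fails. Since $R$ is Noetherian, there is a counterexample $\rho$ whose kernel $I$ is maximal among the kernels of counterexamples. We have $I\ne R$, since otherwise the spaces have dimension $O(r)$.

Split $\rho$ by any $f\notin I$. The kernel of $\rho_0$ is strictly larger than $I$, so $\rho_0$ is not a counterexample. Hence $\rho_1$ is one, and by maximality its kernel is $I$. If $fz\in I$, the invertibility of $\rho_1(f)$ gives $z\in I$. Thus $I$ is prime.

Let $K$ be the field of fractions of $R/I$. Diagonalizing over $K$ and clearing denominators, we find a matrix $V$ over $R/I$ with $\det V\ne0$ and
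\[
V^THV=\operatorname{diag}(e_1,\dots,e_l,0,\dots,0),\qquad e_i\ne0 .
\]
Given an ordering of $K$, the Artin-Lang theorem provides a real point preserving the signs of the $e_i$ and of $\det V$. By hypothesis, then, the signs of the $e_i$ sum to zero.

By Pfister's principle, a direct sum of $\nu\ge1$ copies of $H$ is congruent over $K$ to a diagonal matrix $J$ with entries $0,\pm1$ and signature zero. Let $f\notin I$ be a common denominator for this congruence and its inverse, and split $\rho$ by $f$.

The counterexample $\rho_1$ extends to $(R/I)[1/f]$. It takes the congruence to a matrix which is invertible up to $\approx$, and which therefore has corank $O(r)$. By (\ref{syl}),
\[
\nu\sig\rho_1(H)=\sig\rho_1(J)+O(r)=O(r),
\]
a contradiction. $\square$

\section{Proof of the comparison theorem}

Let $Z$ be the algebra of polynomials in $x$ whose coefficients are rotation-invariant real combinations of translations. It is central in $\mathcal A$. It is finitely generated, being a ring of invariants of a finite group. Its elements are self-adjoint because $g^3$ inverts translations.

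We have $P_B\mathcal AP_B=ZP_B$, and $z\mapsto zP_B$ is injective. Compression to the range of $P_B$ on the cages defines an approximate representation $\rho$ of $Z$. We shall reduce Theorem \ref{comp} to Lemma \ref{pf} for this $\rho$, by means of the element
\[
f=\sum_{j=0}^5(1-t_{6\zeta^j})^*(1-t_{6\zeta^j})\in Z .
\]

\subsection{The nullity of $f$ on a cage}

Represent the six translations in $f$ by permutation matrices $\tau_j$ which are words in $g,b$. The resulting positive semidefinite matrix $F$ has as its kernel the vectors fixed by all the $\tau_j$.

The group $\Gamma'=\langle g,b\mid b^2=(gb)^3=1\rangle$ acts exactly on the directed bonds, and transitively since the cage is connected. The preimage $\Gamma''\subset\Gamma'$ of the translation group $6\Lambda$ has index $216$. It is therefore finitely generated and has at most $216$ orbits.

Each generator of $\Gamma''$ is $\approx$ a word in the $\tau_j$. Hence $\Gamma''$ fixes pointwise a subspace of codimension $O(r)$ in $\ker F$. That subspace has dimension at most $216$, and so
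\begin{equation}
\dim\ker F=O(r). \label{null}
\end{equation}

\subsection{Reduction to the boron sites}

We claim that $f^9$ lies in the two-sided ideal $\mathcal I=\mathcal AP_B\mathcal A$. The argument is that of Dedekind's lemma on independence of characters. Suppose $y=\sum_{j=0}^5z_jg^j\in\mathcal I$, where the $z_j$ are combinations of translations. Then
\[
yt_u-t_{\zeta^lu}\,y=\sum_jz_j\,(t_{\zeta^ju}-t_{\zeta^lu})\,g^j\in\mathcal I ,
\]
and the term $j=l$ has disappeared. Starting from $6P_B$ and taking $l=1,\dots,5$ in turn, we obtain
\[
\prod_{l=1}^5(t_{u_l}-t_{\zeta^lu_l})\in\mathcal I\qquad\text{for all }u_1,\dots,u_5\in\Lambda .
\]
Each $\zeta^l-1$ divides $6$ in $\mathbb Z[\zeta]$. Choosing $(\zeta^l-1)u_l=6u$ gives $(1-t_{6u})^5\in\mathcal I$ for every $u\in\Lambda$. In the commutative algebra of translations, $f$ lies in the ideal generated by $1-t_6$ and $1-t_{6\zeta}$. Every term of $f^9$ then contains the fifth power of one of these, which proves the claim.

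Write $f^9=\sum_l\alpha_lP_B\beta_l$, a finite sum, and put $\Phi_l=f\alpha_lP_B$. Then
\begin{equation}
f^{10}=\sum_l\Phi_l\beta_l . \label{span}
\end{equation}
For self-adjoint $y\in\mathcal A$, define a symmetric matrix $\hat y$ over $Z$ by
\[
\Phi_l^*\,y\,\Phi_m=\hat y_{lm}P_B .
\]
All its entries are divisible by $f^2$. By (\ref{null}) and (\ref{span}), the ranges of the $\Phi_l$ on a cage together span a subspace of codimension $O(r)$. So (\ref{syl}) gives
\begin{equation}
\sig\rho(\hat y)=\sig y+O(r). \label{red}
\end{equation}

\subsection{Real points}

Let $\chi$ be a real point of $Z$. Points of the quotient by a finite group are orbits. Thus $\chi$ consists of a real value of $x$ and the rotation orbit of a homomorphism $p:\Lambda\to\mathbb C\setminus\{0\}$. If $\chi(f)=0$, then $\chi(\hat y)=0$.

Suppose $\chi(f)\ne0$. No nontrivial rotation fixes $p$, for otherwise $p$ would equal $1$ on some $(\zeta^l-1)\Lambda\supset6\Lambda$, giving $\chi(f)=0$. Since $\chi$ is real, $\bar p$ lies in the orbit of $p$, say $\overline{p(u)}=p(\zeta^ju)$. Conjugating again shows that $\zeta^{2j}$ fixes $p$, so $\zeta^j=\pm1$. Hence $p$ is real or $|p|=1$. These are the two cases in (\ref{forms}).

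On $V_p$ each $z\in Z$ acts as the scalar $\chi(z)$. By (\ref{span}) the vectors $\Phi_l\eta$ span $V_p$, and
\[
\langle\Phi_l\eta,\;y\,\Phi_m\eta\rangle=6\,\chi(\hat y_{lm}).
\]
It follows that $\sig\chi(\hat y)=[y]$.

Now let $Y$ be the direct sum over $i$ of $|k_i|$ copies of $\operatorname{sign}(k_i)\,\hat y_i$. By the hypothesis of Theorem \ref{comp}, $Y$ has signature zero at every real point with $0<\chi(x)<3$.

To deal with the other values of $x$, put $\kappa=x(3-x)$ and $H=\kappa Y\oplus\kappa^2Y$. Where $\chi(\kappa)<0$ the signatures of the two blocks cancel, and where $\chi(\kappa)=0$ both blocks vanish. So $H$ has signature zero at all real points.

On the cages $\kappa$ is a positive scalar. Lemma \ref{pf} and Eq.~(\ref{red}) therefore give
\[
2\sum_ik_i\sig y_i=\sig\rho(H)+O(r)=O(r),
\]
which proves Theorem \ref{comp}. $\square$

\end{document}
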